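\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm d}
\def\E{\mathrm E}
\def\la{\lambda}
\def\ga{\gamma}
\def\vep{\varepsilon}
\def\1{{\bf 1}}
\newcommand{\noi}{\noindent}
\newcommand{\mbd}{\boldsymbol{d}}
\newcommand{\mbn}{\boldsymbol{n}}
\newcommand{\mbs}{\boldsymbol{s}}
\newcommand{\mbt}{\boldsymbol{t}}
\newcommand{\mbu}{\boldsymbol{u}}
\newcommand{\mbv}{\boldsymbol{v}}
\newcommand{\mbx}{\boldsymbol{x}}
\newcommand{\mbo}{\boldsymbol{0}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\limd}{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\eqfdd}{\stackrel{\rm fdd}{=}}

\newtheorem{thm}{Theorem}[section]
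\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof of the scaling transition for\\
linear random fields on $\Z^2$ with general dependence axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Pilipauskait\.e and Surgailis (2021) found the limits of partial
sums, over rectangles with sides of order $\la$ and $\la^\ga$, of long-range
dependent linear random fields on $\Z^2$ whose dependence axis may be oblique. We
give a short, self-contained proof of their theorems under the same assumptions.
One argument covers the congruous, incongruous and isotropic cases and all
$\ga>0$. We show that the kernel of the limit field depends continuously in $L^2$
on a $2\times2$ matrix, even at certain matrices of rank one. This comes down to
bounding the area in which a strip meets a rectangle. Each scaling limit is then
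read off from the limit of one explicit matrix or of its inverse.
\end{quote}

{\small
\noi {\it Keywords:} linear random field; long-range dependence; scaling
transition; dependence axis; layer-cake representation; fractional Brownian sheet}

\section{Introduction}

The papers \cite{bdw2017, pils2017, pils2021, ps2015, ps2016, sur2023} are
concerned with limits of the form
\begin{equation}\label{scale}
\big\{\la^{-H(\ga)} S_{\la,\ga}(\mbx),\ \mbx\in\R^2_+\big\}\limfdd V^X_\ga,
\qquad \la\to\infty,
\end{equation}
where $\ga>0$, $X$ is a stationary random field (RF) on $\Z^2$, and
\begin{equation}\label{SX}
S_{\la,\ga}(\mbx):=\sum_{0<t_1\le\la x_1}\ \sum_{0<t_2\le\la^\ga x_2}X(\mbt).
\end{equation}
Under long-range dependence one often finds a critical exponent $\ga_0^X$ such that
\begin{equation}\label{Vlim}
V^X_\ga=V^X_-\ \ (\ga<\ga^X_0),\qquad V^X_\ga=V^X_0\ \ (\ga=\ga^X_0),\qquad
V^X_\ga=V^X_+\ \ (\ga>\ga^X_0),
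\end{equation}
with {\it unbalanced} limits $V^X_\pm$ that are not proportional in distribution.
This is the {\it scaling transition} of Puplinskait\.e and Surgailis
\cite{ps2015, ps2016}.

Pilipauskait\.e and Surgailis \cite{pils2017, pils2021} studied it for moving
averages
\begin{equation}\label{Xlin}
X(\mbt)=\sum_{\mbs\in\Z^2}b(\mbt-\mbs)\vep(\mbs),\qquad \mbt\in\Z^2,
\end{equation}
whose coefficients decay like $1/\rho(B\mbt)$. Here $B=(b_{ij})$ is an invertible
real $2\times2$ matrix, $q_1,q_2>0$, and
\begin{equation}\label{rho}
\rho(\mbu):=|u_1|^{q_1}+|u_2|^{q_2},\qquad 1<Q:=\frac1{q_1}+\frac1{q_2}<2.
\end{equation}
If $q_1<q_2$, the decay is slowest on the line $b_{21}t_1+b_{22}t_2=0$, the
{\it dependence axis}. The scaling is {\it congruous} if this line is a coordinate
axis and {\it incongruous} otherwise. For $B=I$ the critical exponent is $q_1/q_2$
\cite{pils2017}. General $B$ is treated in \cite[Thms.~2.2--2.5]{pils2021}, where
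it turns out that an oblique axis always gives $\ga_0^X=1$. Table~\ref{tab} lists
the parameter regions and the unbalanced limits. In it,
\begin{equation}\label{Hnota}
\tilde Q_i:=Q-\frac1{2q_i},\qquad \tilde H_i:=1-\frac{q_i}2(2-Q),\qquad
H_i:=\frac12+q_i(Q-1),\qquad i=1,2,
\end{equation}
and $B_{\cH_1,\cH_2}$ is the fractional Brownian sheet (FBS), the centered Gaussian
RF on $\R^2_+$ with covariance
$\prod_{j=1}^2\frac12(x_j^{2\cH_j}+y_j^{2\cH_j}-|x_j-y_j|^{2\cH_j})$.

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
Case&\multicolumn{2}{c|}{Parameter region}&$\ga_0^X$&$V^X_-$&$V^X_+$\\
\hline
1&$q_1<q_2$, $b_{21}b_{22}\ne0$&$\tilde Q_1>1$&$1$
 &$B_{\tilde H_2,1}$&$B_{1,\tilde H_2}$\\
2&(incongruous)&$\tilde Q_1<1$&$1$&$B_{1/2,H_1}$&$B_{H_1,1/2}$\\
\hline
3&$q_1<q_2$, $b_{21}=0$&$1<\tilde Q_1<\tilde Q_2$&$q_1/q_2$
 &$B_{\tilde H_1,1}$&$B_{1,\tilde H_2}$\\
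4&(congruous)&$\tilde Q_1<1<\tilde Q_2$&$q_1/q_2$
 &$B_{\tilde H_1,1}$&$B_{H_1,1/2}$\\
5&&$\tilde Q_1<\tilde Q_2<1$&$q_1/q_2$&$B_{1/2,H_2}$&$B_{H_1,1/2}$\\
\hline
6&$q_1=q_2=q$&$1<q<3/2$&$1$&$B_{2-q,1}$&$B_{1,2-q}$\\
7&(isotropic)&$3/2<q<2$&$1$&$B_{1/2,5/2-q}$&$B_{5/2-q,1/2}$\\
\hline
\end{tabular}
\caption{Critical exponents and unbalanced limits, up to constant factors.
Note that $q_1<q_2$ implies $\tilde Q_1<\tilde Q_2$.}\label{tab}
\end{center}
\end{table}

The proof in \cite{pils2021} establishes $L^2$-convergence of rescaled coefficients
separately for each limit. Some cases use Pratt's lemma together with the
continuity and decay of the convolution $\rho^{-1}\star\rho^{-1}$, which rest on
estimates from \cite{pils2017}. The others use a shear of the lattice and a
truncation adapted to the case. The spectral method of \cite{ps2015, sur2023}
starts from a different hypothesis, a power law for the spectral density aligned
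with the coordinate axes, and so does not give these theorems. We know of no other
proof of them.

In this note all cases are obtained from one estimate. The normalized sum
\eqref{SX} is governed by a matrix $M_\la$, which is $B$ with its rows and columns
multiplied by powers of $\la$. We show that the sum converges whenever $M_\la$ or
$M_\la^{-1}$ tends to a suitable, possibly singular, matrix. To do so we write
$1/\rho$ as a superposition of the indicators of the sets $\{\rho\le r\}$. For each
$r$ the convergence is just the continuity of translations in $L^2$, and an area
bound lets us integrate over $r$. The same estimate shows that the limit RFs exist
and that the discretization error vanishes. The seven cases are told apart only at
the end, by computing limits of $2\times2$ matrices.

Several ingredients are borrowed. The limit RFs come from \cite{pils2021}, and so
do the two rescalings of the partial sum, which are used there case by case.
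Proposition~\ref{clt} is a variant of the criteria in
\cite[Prop.~14.3.2]{book2012} and \cite[Prop.~3.1]{pils2021}; we prove it through
Lindeberg's condition, as is done for linear processes and RFs in
\cite{ibr1962, mw2011, sur2023}. Slicing a power kernel along its level sets is the
device used for the Hardy--Littlewood--Sobolev inequality in
\cite[Sec.~4.3]{ll2001}, and similar superpositions underlie the random grain
models of \cite{bdw2018, kaj2007}. What we add is Proposition~\ref{key} and the
reduction of all cases to it.

The results are stated in Sec.~2 and proved in Sec.~3. The proofs use only standard
integration theory, the Lindeberg--Feller theorem and the Cram\'er--Wold device.

\smallskip

\noi {\it Notation.} Limits are taken as $\la\to\infty$ unless stated otherwise.
The symbols $\limfdd$ and $\eqfdd$ refer to finite-dimensional distributions.
Constants $C$ may change from line to line. The norms of $L^2$ and $L^1$ are
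$\|\cdot\|$ and $\|\cdot\|_1$, and $\Leb$ is area. We put $\R^2_+:=(0,\infty)^2$,
$\R^2_0:=\R^2\setminus\{\mbo\}$ and $|\mbu|:=|u_1|+|u_2|$. Rounding of vectors is
coordinatewise. For $\mbx\in\R^2_+$, $\chi_{\mbx}$ is the indicator of
$(\mbo,\mbx]:=(0,x_1]\times(0,x_2]$. Finally,
\[
\Lambda:=\diag(\la,\la^\ga),\qquad R_\mu:=\diag(\mu^{1/q_1},\mu^{1/q_2}),\quad\mu>0,
\]
so that $\rho(R_\mu\mbu)=\mu\rho(\mbu)$ and $\det R_\mu=\mu^Q$.

\section{Main results}

Throughout, $X$ is the RF \eqref{Xlin}, and we work under the assumptions of
\cite{pils2021}.

\medskip

\noi {\bf Assumption A} \ The $\vep(\mbs)$, $\mbs\in\Z^2$, are independent and
identically distributed, with mean $0$ and variance $1$.

\medskip

\noi {\bf Assumption B} \ With $B$ invertible and $\rho$, $Q$ as in \eqref{rho},
\begin{equation}\label{bcoef}
b(\mbt)=\frac{L(B\mbt)+o(1)}{\rho(B\mbt)},\qquad|\mbt|\to\infty,
\end{equation}
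where $L:\R^2_0\to\R$ is continuous and $L(R_\mu\mbu)=L(\mbu)$ for all $\mu>0$,
$\mbu\in\R^2_0$.

\medskip

In \cite{pils2021}, $L(\mbu)$ is written as $L_\pm(u_1/\rho(\mbu)^{1/q_1})$ for
$\pm u_2\ge0$, with $L_\pm$ continuous on $[-1,1]$ and equal at the endpoints. This
describes the same class of functions. Since $\{\rho=1\}$ is compact, $L$ is
bounded. Thus $a_\infty:=L/\rho$ satisfies
\begin{equation}\label{hom}
|a_\infty|\le C/\rho,\qquad a_\infty(R_\mu\mbu)=\mu^{-1}a_\infty(\mbu).
\end{equation}

For a $2\times2$ matrix $D$ and functions $\phi,\psi$ on $\R^2$, set
\begin{equation}\label{T}
T_D(\phi,\psi)(\mbu):=\int_{\R^2}\phi(D\mbt+\mbu)\psi(\mbt)\,\d\mbt,
\qquad\mbu\in\R^2.
\end{equation}
Let $W$ be standard Gaussian white noise on $\R^2$. There are two families of limit
RFs, one for each order of the arguments of $T_D$:
\begin{align}
\tilde V_D(\mbx)&:=|\det B|^{-1/2}\int_{\R^2}
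  T_D(a_\infty,\chi_{\mbx})(\mbu)\,W(\d\mbu),\label{Vtilde}\\
V_D(\mbx)&:=|\det B|^{-1}\int_{\R^2}
  T_D(\chi_{\mbx},a_\infty)(\mbu)\,W(\d\mbu),\qquad\mbx\in\R^2_+.\label{V}
\end{align}
These are the RFs of \cite{pils2021}, apart from a reflection $\mbu\mapsto-\mbu$ in
\eqref{Vtilde}, which does not change the distribution. They go with the following
two conditions on $D$, respectively.
\begin{itemize}
\item[(R)] Either $\det D\ne0$, or for some $i\in\{1,2\}$ the $i$th row of $D$ is
nonzero and $\tilde Q_{3-i}>1$.
\item[(C)] Either $\det D\ne0$, or for some $i\in\{1,2\}$ the $i$th column of $D$
is nonzero and $\tilde Q_i<1$.
\end{itemize}

\begin{prop}\label{exist}
(i) The RF $\tilde V_D$ is well defined under {\rm(R)}, and $V_D$ is well defined
under {\rm(C)}.

\smallskip

\noi (ii) Let $\tilde Q_{3-i}>1$. Suppose that the only nonzero entry of $D$ is in
position $(i,j)$, or that $q_1=q_2$ and the only nonzero column of $D$ is the
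$j$th. Then $\tilde V_D\eqfdd\tilde\sigma_DB_{\cH_1,\cH_2}$ with
$\cH_j=\tilde H_i$, $\cH_{3-j}=1$ and $\tilde\sigma_D^2=\E\tilde V_D(1,1)^2$.

\smallskip

\noi (iii) Let $\tilde Q_i<1$. Suppose that the only nonzero entry of $D$ is in
position $(j,i)$, or that $q_1=q_2$ and the only nonzero row of $D$ is the $j$th.
Then $V_D\eqfdd\sigma_DB_{\cH_1,\cH_2}$ with $\cH_j=H_i$, $\cH_{3-j}=\frac12$ and
$\sigma_D^2=\E V_D(1,1)^2$.
\end{prop}

The first theorem turns the search for a scaling limit into the computation of a
matrix limit.

\begin{thm}\label{general}
Let $\ga>0$, $m>0$ and $M_\la:=R_{\la^m}^{-1}B\Lambda$.

\smallskip

\noi (i) If $M_\la\to D$ and $D$ satisfies {\rm(R)}, then \eqref{scale} holds with
\[
V^X_\ga=\tilde V_D,\qquad H(\ga)=1+\ga-\tfrac m2(2-Q).
\]
\noi (ii) If $M_\la^{-1}\to D$ and $D$ satisfies {\rm(C)}, then \eqref{scale} holds
with
\[
V^X_\ga=V_D,\qquad H(\ga)=\tfrac12(1+\ga)+m(Q-1).
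\]
\end{thm}

Let $\Pi_0:=I$, $\Pi_1:=\diag(1,0)$ and $\Pi_2:=\diag(0,1)$. To match the labels of
\cite{pils2021}, put
\begin{gather*}
\tilde V_{ij}:=\tilde V_{\Pi_iB\Pi_j},\qquad V_{ij}:=V_{\Pi_iB^{-1}\Pi_j}
\qquad\text{for }(i,j)\ne(0,0),\\
\tilde V_{00}:=\tilde V_{\diag(b_{11},b_{22})},\qquad
\tilde V_0:=\tilde V_B,\qquad V_0:=V_{B^{-1}}.
\end{gather*}
The second theorem comprises Theorems 2.2--2.5 of \cite{pils2021}.

\begin{thm}\label{main}
In each case of Table~\ref{tab}, relations \eqref{scale} and \eqref{Vlim} hold for
every $\ga>0$, with $\ga_0^X$ as in the table and with $(V^X_-,V^X_0,V^X_+)$ equal
to
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lll}
\text{Case 1: }(\tilde V_{21},\tilde V_{20},\tilde V_{22}),\quad&
\text{Case 2: }(V_{21},V_{01},V_{11}),\quad&\\
\text{Case 3: }(\tilde V_{11},\tilde V_{00},\tilde V_{22}),&
\text{Case 4: }(\tilde V_{11},\tilde V_{00},V_{11}),&
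\text{Case 5: }(V_{22},\tilde V_{00},V_{11}),\\
\text{Case 6: }(\tilde V_{01},\tilde V_0,\tilde V_{02}),&
\text{Case 7: }(V_{20},V_0,V_{10}).&
\end{array}
\]
The RFs $V^X_\pm$ are distributed as constant multiples of the FBSs in the table.
The normalizing exponent is $H(\ga)=\cH_1+\ga\cH_2$, where $(\cH_1,\cH_2)$ is the
Hurst pair listed for $V^X_-$ if $\ga\le\ga_0^X$, and for $V^X_+$ if
$\ga\ge\ga_0^X$.
\end{thm}

\begin{rem}
As in \cite{pils2021}, the assumptions allow a limit to vanish, for example when
$L\equiv0$. This cannot happen if $L\ge0$ and $L\not\equiv0$, because the kernels
in \eqref{Vtilde} and \eqref{V} then have integral $x_1x_2\int a_\infty>0$.
\end{rem}

\begin{rem}
It is suggested in \cite{pils2021} that the conditions on $L$ could be weakened.
Apart from boundedness, we use the continuity of $L$ only for the pointwise limit
in \eqref{delta}, and that limit is needed only almost everywhere. Both theorems
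therefore hold for every bounded, Borel, $R_\mu$-invariant $L$ that is continuous
a.e.
\end{rem}

\section{Proofs of Proposition \ref{exist} and Theorems \ref{general}--\ref{main}}

We begin with the only probabilistic step.

\begin{prop}\label{clt}
Let $g_\la\in\ell^2(\Z^2)$, and let $P_\la$ be $2\times2$ matrices with
$|\det P_\la|\to\infty$. If the functions
\begin{equation}\label{gtilde}
\tilde g_\la(\mbu):=|\det P_\la|^{1/2}g_\la(\lceil P_\la\mbu\rceil)
\end{equation}
converge to $h$ in $L^2(\R^2)$, then
$\sum_{\mbn\in\Z^2}g_\la(\mbn)\vep(\mbn)\limd\int_{\R^2}h(\mbu)W(\d\mbu)$.
\end{prop}

\begin{proof}
The cells $A_{\mbn}:=\{\mbu:\lceil P_\la\mbu\rceil=\mbn\}$ partition the plane and
have area $|\det P_\la|^{-1}\to0$, and
$|g_\la(\mbn)|=\|\tilde g_\la\1_{A_{\mbn}}\|$. So the sum has variance
$\|\tilde g_\la\|^2\to\|h\|^2$, which settles the case $h=0$. Since $h^2$ is
integrable,
\[
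\eta_\la:=\sup_{\mbn}|g_\la(\mbn)|
\le\|\tilde g_\la-h\|+\sup_{\mbn}\|h\1_{A_{\mbn}}\|\to0.
\]
The Lindeberg sum at level $\tau>0$ is at most
$\|\tilde g_\la\|^2\,\E[\vep(\mbo)^2\1(\eta_\la|\vep(\mbo)|>\tau)]\to0$. Drop a
tail of the series whose variance tends to $0$, and apply the Lindeberg--Feller
theorem.
\end{proof}

We need two simple facts about $\rho$. First, the sets
$U_r:=\{\rho\le r\}=R_rU_1$ satisfy
\begin{equation}\label{Ur}
\Leb(U_r)=r^Q\Leb(U_1),\qquad
U_r\subset\{\mbu:|u_1|\le r^{1/q_1},\ |u_2|\le r^{1/q_2}\}.
\end{equation}
Second, $\rho(\mbu+\mbv)\le C(\rho(\mbu)+\rho(\mbv))$. As
$|b(\mbn)|\le C/(1+\rho(B\mbn))$ by \eqref{bcoef}, this gives
\begin{equation}\label{bbound}
|b(\mbn)|\le\frac{C}{1+\rho(B\mbv)}\qquad
\text{for }\mbn\in\Z^2,\ \mbv\in\R^2,\ |\mbn-\mbv|\le4.
\end{equation}
In particular $b\in\ell^2(\Z^2)$, because
$\int(1+\rho)^{-2}=2\int_0^\infty\Leb(U_r)(1+r)^{-3}\d r<\infty$.

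The next proposition is the main step. It is a dominated convergence theorem for
\eqref{T} in which the matrix also varies.

\begin{prop}\label{key}
Fix $\mbx\in\R^2_+$ and a matrix $D$. Suppose either that $D$ satisfies {\rm(R)}
and $\cT_Mf:=T_M(f,\chi_{\mbx})$, or that $D$ satisfies {\rm(C)} and
$\cT_Mf:=T_M(\chi_{\mbx},f)$. Let $f_\la,f$ be Borel functions and $D_\la$ matrices
with
\[
|f_\la|,\,|f|\le C/\rho,\qquad f_\la\to f\ \text{ a.e.},\qquad D_\la\to D.
\]
Then $\cT_Df$ and, for large $\la$, $\cT_{D_\la}f_\la$ converge absolutely a.e.\
and belong to $L^2(\R^2)$, and
\[
\|\cT_{D_\la}f_\la-\cT_Df\|\to0.
\]
\end{prop}

\begin{proof}
\underline{Area bound.} Let $M$ range over a small neighborhood of $D$, so that
those entries of $M$ that are nonzero at $D$ stay bounded away from $0$, and
likewise $\det M$. Put $k_r:=\cT_M\1_{U_r}$. Uniformly in $M$, $\mbu$ and $r>0$, we
have in case (R)
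\[
k_r(\mbu)=\Leb\{\mbt\in(\mbo,\mbx]:M\mbt+\mbu\in U_r\}\le C\begin{cases}
1&\text{always},\\
r^Q&\text{if }\det D\ne0,\\
r^{1/q_i}&\text{if }D_{ij}\ne0\text{ for some }j,\end{cases}
\]
and in case (C)
\[
k_r(\mbu)=\Leb\{\mbt\in U_r:M\mbt+\mbu\in(\mbo,\mbx]\}\le C\begin{cases}
r^Q&\text{always},\\
1&\text{if }\det D\ne0,\\
r^{1/q_{3-i}}&\text{if }D_{ji}\ne0\text{ for some }j.\end{cases}
\]
In both displays the first two bounds follow by dropping one of the two constraints
on $\mbt$. The third bounds the area in which a strip meets a rectangle, see
\eqref{Ur}. Indeed, in case (R), for fixed $t_{3-j}\in(0,x_{3-j}]$ the constraint
$|(M\mbt+\mbu)_i|\le r^{1/q_i}$ confines $t_j$ to an interval of length
$2r^{1/q_i}/|M_{ij}|$. In case (C), for fixed $t_{3-i}$ with
$|t_{3-i}|\le r^{1/q_{3-i}}$ the constraint $0<(M\mbt+\mbu)_j\le x_j$ confines
$t_i$ to an interval of length $x_j/|M_{ji}|$.

By Tonelli's theorem $\|k_r\|_1=x_1x_2\Leb(U_r)$, hence
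$\|k_r\|^2\le Cr^Q\sup k_r$. Since $Q+1/q_i=2\tilde Q_{3-i}$, we obtain
\begin{equation}\label{kr}
\|k_r\|\le C\min(r^\alpha,r^\beta),\qquad(\alpha,\beta):=\begin{cases}
(Q/2,\,Q)&\text{if }\det D\ne0,\\
(Q/2,\,\tilde Q_{3-i})&\text{if }\det D=0,\text{ case (R)},\\
(\tilde Q_i,\,Q)&\text{if }\det D=0,\text{ case (C)},\end{cases}
\end{equation}
where $i$ is the index in (R) or (C). In each line $\alpha<1<\beta$. Therefore the
bound \eqref{kr} is integrable on $(0,\infty)$ with respect to $r^{-2}\d r$.

\smallskip

\noi\underline{Slicing.} On $\R^2_0$ we have
$1/\rho=\int_0^\infty\1_{U_r}\,r^{-2}\d r$. By Tonelli's theorem and Minkowski's
integral inequality, $\|\cT_M(1/\rho)\|\le\int_0^\infty\|k_r\|\,r^{-2}\d r<\infty$.
This proves the claims of absolute convergence and square integrability. Next, put
$f^{(r)}:=\rho f\1_{U_r}$, so that $f=\int_0^\infty f^{(r)}r^{-2}\d r$ and
$|f^{(r)}|\le C\1_{U_r}$, and define $f_\la^{(r)}$ in the same way. Fubini's
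theorem and Minkowski's inequality give
\begin{equation}\label{slice}
\|\cT_{D_\la}f_\la-\cT_Df\|\le\int_0^\infty
\big\|\cT_{D_\la}f_\la^{(r)}-\cT_Df^{(r)}\big\|\,\frac{\d r}{r^2}.
\end{equation}
By \eqref{kr} the norm under the integral is at most $C\min(r^\alpha,r^\beta)$. It
remains to show that it tends to $0$ for each fixed $r$.

By bounded convergence on $U_r$, $f_\la^{(r)}\to f^{(r)}$ in both $L^1$ and $L^2$.
So it is enough that $T_D(\phi,\psi)\in L^2$ depend continuously on the triple
$(D,\phi,\psi)\in\R^{2\times2}\times L^2\times L^1$. By Minkowski's inequality,
\begin{align*}
\|T_M(\phi',\psi')-T_D(\phi,\psi)\|
&\le\|\phi'-\phi\|\,\|\psi'\|_1+\|\phi\|\,\|\psi'-\psi\|_1\\
&\quad+\int_{\R^2}\|\phi(M\mbt+\cdot)-\phi(D\mbt+\cdot)\|\,|\psi(\mbt)|\,\d\mbt.
\end{align*}
The last integrand is at most $2\|\phi\|\,|\psi(\mbt)|$, and it tends to $0$ as
$M\to D$ because translations are continuous in $L^2$. This gives the required
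continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Part (i) is Proposition~\ref{key} with $f_\la=f=a_\infty$ and $D_\la=D$. Let $\mbd$
be the $j$th column of $D$ in (ii), and the transposed $j$th row in (iii). The
hypotheses ensure that $R_\mu\mbd=y\mbd$ when $\mu=y^{q_i}$, $y>0$.

In (ii) the kernel is $T_D(a_\infty,\chi_{\mbx})=x_{3-j}\kappa_{x_j}$, where
$\kappa_y(\mbu):=\int_0^ya_\infty(t\mbd+\mbu)\,\d t$. By \eqref{hom},
$\kappa_y(R_\mu\mbu)=y\mu^{-1}\kappa_1(\mbu)$, so
\[
\|\kappa_y\|=y\mu^{Q/2-1}\|\kappa_1\|=y^{\tilde H_i}\|\kappa_1\|.
\]
In (iii) the kernel is
$T_D(\chi_{\mbx},a_\infty)(\mbu)=\1(0<u_{3-j}\le x_{3-j})\,\kappa_{x_j}(u_j)$, where
now $\kappa_y(v):=\int_{\R^2}a_\infty(\mbt)\1(0<\mbd\cdot\mbt+v\le y)\,\d\mbt$. The
substitution $\mbt\to R_\mu\mbt$ gives $\kappa_y(yv)=\mu^{Q-1}\kappa_1(v)$, so in
$L^2(\R)$
\[
\|\kappa_y\|=y^{1/2}\mu^{Q-1}\|\kappa_1\|=y^{H_i}\|\kappa_1\|.
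\]
In both cases $\kappa_z-\kappa_y$ is a translate of $\kappa_{z-y}$ for $z>y$. By
polarization,
\[
\langle\kappa_y,\kappa_z\rangle
=\tfrac12\|\kappa_1\|^2\big(y^{2\cH_j}+z^{2\cH_j}-|y-z|^{2\cH_j}\big).
\]
The other coordinate contributes to the covariance the factor $x_{3-j}y_{3-j}$ in
(ii) and $\min(x_{3-j},y_{3-j})$ in (iii). These are the FBS factors with
$\cH_{3-j}=1$ and $\cH_{3-j}=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\mu:=\la^m$ and $F:=B^{-1}R_\mu$. Then
\[
M_\la=F^{-1}\Lambda,\qquad F^{-1}\to0,\qquad|\det F|=\mu^Q/|\det B|.
\]

\noi\underline{Discretization.} The remainder in \eqref{bcoef} and the rounding
errors are controlled by the function
\[
\delta_\la(\mbu):=\max\big\{|\mu b(\mbn)-a_\infty(\mbu)|:\
\mbn\in\Z^2,\ |\mbn-F\mbu|\le4\big\},\qquad\mbu\in\R^2_0.
\]
We claim that
\begin{equation}\label{delta}
\delta_\la\le C/\rho\qquad\text{and}\qquad\delta_\la\to0\ \text{ pointwise}.
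\end{equation}
The bound follows from \eqref{hom} and \eqref{bbound}, as
$\rho(BF\mbu)=\mu\rho(\mbu)$. For the limit, fix $\mbu\ne\mbo$ and let
$\mbn=\mbn_\la$ attain the maximum. Since $F^{-1}\to0$, we have
$\mbv:=F^{-1}\mbn\to\mbu$ and hence $|\mbn|\to\infty$. As $B\mbn=R_\mu\mbv$,
Assumption B gives $\mu b(\mbn)=(L(\mbv)+o(1))/\rho(\mbv)\to a_\infty(\mbu)$. This
proves \eqref{delta}.

Fix $\mbx\in\R^2_+$ and let $K:=\Lambda(\mbo,\mbx]$. Then
\[
\la^{-H(\ga)}S_{\la,\ga}(\mbx)=\sum_{\mbn\in\Z^2}g_\la(\mbn)\vep(\mbn),\qquad
g_\la(\mbn):=\la^{-H(\ga)}\sum_{\mbt\in K\cap\Z^2}b(\mbt-\mbn).
\]
Let $\Theta$ be the diagonal matrix with
$\Theta\Lambda\mbx=\lfloor\Lambda\mbx\rfloor$, and $\theta:=\det\Theta\to1$. For
large $\la$,
\[
\sum_{\mbt\in K\cap\Z^2}b(\mbt-\mbn)
=\int_{\Theta K}b(\lceil\mbt\rceil-\mbn)\,\d\mbt
=\theta\int_Kb(\lceil\Theta\mbt\rceil-\mbn)\,\d\mbt.
\]
For $\mbt\in K$ the coordinates of $\mbt-\Theta\mbt$ lie in $[0,1)$. So for every
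$\mbs\in\R^2$ the lattice point $\lceil\Theta\mbt\rceil-\lceil\mbs\rceil$ is within
distance $4$ of $\mbt-\mbs$, and the definition of $\delta_\la$ yields
\begin{equation}\label{compare}
\Big|\theta^{-1}\mu\la^{H(\ga)}g_\la(\lceil\mbs\rceil)
-\int_Ka_\infty\big(F^{-1}(\mbt-\mbs)\big)\,\d\mbt\Big|
\le\int_K\delta_\la\big(F^{-1}(\mbt-\mbs)\big)\,\d\mbt.
\end{equation}
The two parts of the theorem are two changes of variables in \eqref{compare}.

\smallskip

\noi\underline{Part (i).} Take $P_\la:=-F$ in \eqref{gtilde}. In \eqref{compare}
put $\mbs=-F\mbu$, $\mbt=\Lambda\mbt'$ and divide by $\det\Lambda$. Since
$\mu\la^{H(\ga)}/\det\Lambda=\mu^{Q/2}=|\det B|^{1/2}|\det P_\la|^{1/2}$, we get
\begin{equation}\label{fin1}
\big|\theta^{-1}|\det B|^{1/2}\,\tilde g_\la-T_{M_\la}(a_\infty,\chi_{\mbx})\big|
\le T_{M_\la}(\delta_\la,\chi_{\mbx}).
\end{equation}

\noi\underline{Part (ii).} Take $P_\la:=\Lambda$. In \eqref{compare} put
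$\mbs=\Lambda\mbu$, $\mbt=\Lambda\mbu+F\mbt'$ and divide by $|\det F|$. Here
$\mbt\in K$ means $M_\la^{-1}\mbt'+\mbu\in(\mbo,\mbx]$, and
$\mu\la^{H(\ga)}/|\det F|=|\det B|\,|\det P_\la|^{1/2}$. We get
\begin{equation}\label{fin2}
\big|\theta^{-1}|\det B|\,\tilde g_\la-T_{M_\la^{-1}}(\chi_{\mbx},a_\infty)\big|
\le T_{M_\la^{-1}}(\chi_{\mbx},\delta_\la).
\end{equation}

In either part, apply Proposition~\ref{key} twice. With $f_\la=\delta_\la$ and
$f=0$, it shows that the right side of \eqref{fin1} or \eqref{fin2} tends to $0$ in
$L^2$. With $f_\la=f=a_\infty$, it then shows that, in $L^2$,
\[
\tilde g_\la\to|\det B|^{-1/2}\,T_D(a_\infty,\chi_{\mbx})\ \text{ in (i)},\qquad
\tilde g_\la\to|\det B|^{-1}\,T_D(\chi_{\mbx},a_\infty)\ \text{ in (ii)}.
\]
These are the kernels of $\tilde V_D(\mbx)$ and $V_D(\mbx)$. As $P_\la$ does not
depend on $\mbx$, Proposition~\ref{clt} applies to linear combinations over
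finitely many points $\mbx$. The Cram\'er--Wold device gives \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem~\ref{general}, in which
\[
M_\la=\begin{bmatrix}
b_{11}\la^{1-m/q_1}&b_{12}\la^{\ga-m/q_1}\\
b_{21}\la^{1-m/q_2}&b_{22}\la^{\ga-m/q_2}\end{bmatrix},\qquad
M_\la^{-1}=\frac1{\det B}\begin{bmatrix}
b_{22}\la^{m/q_1-1}&-b_{12}\la^{m/q_2-1}\\
-b_{21}\la^{m/q_1-\ga}&b_{11}\la^{m/q_2-\ga}\end{bmatrix}.
\]
Lists of three below refer to $\ga<\ga_0^X$, $\ga=\ga_0^X$, $\ga>\ga_0^X$, in this
order. When $q_1=q_2=q$ we have $\tilde Q_1=\tilde Q_2=3/(2q)$.

\smallskip

\noi\underline{Cases 1 and 6.} Take $m=q_2\max(1,\ga)$. Then $M_\la\to\Pi_2B\Pi_j$
in Case 1 and $M_\la\to B\Pi_j$ in Case 6, with $j=1,0,2$. Condition (R) holds: in
Case 1 the second row of the limit is nonzero and $\tilde Q_1>1$, and in Case 6 the
limit is nonzero and $\tilde Q_1=\tilde Q_2>1$.

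\smallskip

\noi\underline{Cases 2 and 7.} Take $m=q_1\min(1,\ga)$. Then
$M_\la^{-1}\to\Pi_jB^{-1}\Pi_1$ in Case 2 and $M_\la^{-1}\to\Pi_jB^{-1}$ in Case 7,
with $j=2,0,1$. Condition (C) holds: in Case 2 the first column of the limit is
nonzero and $\tilde Q_1<1$, and in Case 7 the limit is nonzero and
$\tilde Q_1=\tilde Q_2<1$.

\smallskip

\noi\underline{Cases 3--5.} Here $b_{21}=0$, so $b_{11}b_{22}\ne0$. For
$m=\max(q_1,\ga q_2)$ we have $m/q_1>\ga$, and $M_\la$ tends to
\[
\Pi_1B\Pi_1,\qquad\diag(b_{11},b_{22}),\qquad\Pi_2B\Pi_2.
\]
The first limit satisfies (R) if $\tilde Q_2>1$, the second always does, and the
third does if $\tilde Q_1>1$. For $m=\min(q_1,\ga q_2)$ we have $m/q_2<1$, and
$M_\la^{-1}$ tends to $\Pi_2B^{-1}\Pi_2$ when $\ga<q_1/q_2$ and to
$\Pi_1B^{-1}\Pi_1$ when $\ga>q_1/q_2$. These satisfy (C) if $\tilde Q_2<1$ and if
$\tilde Q_1<1$, respectively. This accounts for all limits in the three cases.

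\smallskip

Proposition~\ref{exist} (ii) and (iii) identify the unbalanced limits with the FBSs
of Table~\ref{tab}. Finally, write $(\ga_1,\ga_2):=(1,\ga)$. For $\ga\ne\ga_0^X$ we
have used $m=q_i\ga_j$, with $i,j$ as in that proposition. The exponents in
Theorem~\ref{general} (i) and (ii) then equal $\ga_j\tilde H_i+\ga_{3-j}$ and
$\ga_jH_i+\frac12\ga_{3-j}$, which is $\cH_1+\ga\cH_2$ in both cases. The formula
extends to $\ga=\ga_0^X$ by continuity in $\ga$. In Cases 4 and 5 this uses that
$1+\ga=mQ$ at the critical point, so that the two exponents of
Theorem~\ref{general} agree there.
\end{proof}

\end{document}
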